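\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}

\newcommand{\HS}{\ensuremath{\mathcal{HS}}}
\newcommand{\HSh}{\ensuremath{\mathcal{HS}_{\mathit{horn}}}}
\newcommand{\HSc}{\ensuremath{\mathcal{HS}_{\mathit{core}}}}
\newcommand{\HShb}{\ensuremath{\mathcal{HS}^{\Box}_{\mathit{horn}}}}
\newcommand{\HShd}{\ensuremath{\mathcal{HS}^{\Diamond}_{\mathit{horn}}}}
\newcommand{\HScb}{\ensuremath{\mathcal{HS}^{\Box}_{\mathit{core}}}}
\newcommand{\HScd}{\ensuremath{\mathcal{HS}^{\Diamond}_{\mathit{core}}}}
\newcommand{\iv}[1]{\langle #1\rangle}
\newcommand{\dm}[1]{\langle\mathsf{#1}\rangle}
\newcommand{\bx}[1]{[\mathsf{#1}]}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\R}{\mathrel{\mathsf{R}}}
\newcommand{\T}{\mathfrak{T}}
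\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\rt}{\mathsf{right}}

\title{Horn Fragments of the Halpern-Shoham Logic without Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification of Horn fragments of the
Halpern-Shoham interval logic due to Bresolin, Kurucz, Mu\~noz-Velasco,
Ryzhikov, Sciavicco and Zakharyaschev. The tractable cases are translated
directly into propositional Horn logic. The undecidable cases follow from two
small encodings of counter machines, each of which treats finite and infinite
timelines at once. One of them covers both Horn formulas with diamonds and
binary Horn formulas, under any semantics. In particular, binary Horn formulas
are undecidable under the reflexive semantics too, a case the original
classification left open.
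\end{abstract}

\section{Introduction}

This article is about deciding satisfiability in Horn fragments of \HS, the
logic of Halpern and Shoham~\cite{HS91}. Formulas of \HS{} are evaluated at
intervals of a linear order, and there is a pair of modal operators for each of
the twelve interval relations $\rel R$ of Allen~\cite{Allen83}. The
\emph{literals} and \emph{formulas} of the Horn fragment \HSh{} are
\begin{align*}
\lambda\ &::=\ \top\mid\bot\mid p\mid\dm R\lambda\mid\bx R\lambda,\\
\varphi\ &::=\ \lambda\mid\bx U(\lambda_1\land\dots\land\lambda_k\to\lambda)
\mid\varphi_1\land\varphi_2,
\end{align*}
where $p$ is a variable and $\bx U$ means `at every interval'. A conjunct
$\lambda$ is an \emph{initial condition}, and a conjunct beginning with $\bx U$
is a \emph{clause}. Banning the diamonds $\dm R$ gives \HShb, and banning the
boxes $\bx R$ gives \HShd. The fragment \HSc{} admits only the binary clauses
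$\bx U(\lambda_1\to\lambda_2)$ and $\bx U(\lambda_1\land\lambda_2\to\bot)$. Its
box and diamond parts are \HScb{} and \HScd.

Undecidability of \HSh{} under the irreflexive semantics was shown
in~\cite{BMS14}, and tractability of \HShb{} over the integers under the
reflexive semantics in~\cite{AKRZ15}. Bresolin et al.~\cite{BKM17} then
obtained a general classification, which is the theorem we reprove. Call a
class of linear orders \emph{unbounded} if, for every $n$, it contains an order
with at least $n$ points. Any class containing an infinite order is unbounded,
and so is the class of all finite orders.

\begin{main}
Let $\CC$ be a non-empty class of linear orders.
\begin{itemize}
\item[\textup{(a)}] $\CC$-satisfiability of \HShb-formulas is
\textup{P}-complete under the reflexive semantics. If all orders in $\CC$ are
dense, it is also \textup{P}-complete under the irreflexive semantics.
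\item[\textup{(b)}] If $\CC$ is unbounded and all its orders are discrete, then
$\CC$-satisfiability of \HShb-formulas is undecidable under the irreflexive
semantics.
\item[\textup{(c)}] If $\CC$ is unbounded, then $\CC$-satisfiability is
undecidable for \HShd-formulas and for \HSc-formulas, under any semantics.
\end{itemize}
\end{main}

This contains Theorems~3.5 and~4.3--4.5 of~\cite{BKM17}, that is, the
tractability theorem and all three undecidability theorems. For \HSc,
undecidability is proved there under the irreflexive semantics only. The
reflexive case is shown to be \textsc{PSpace}-hard, and its decidability is
asked in Question~1 of that paper. To our knowledge, (c) is the first answer.

\paragraph{Our contribution}
In~\cite{BKM17}, tractability rests on a canonical model built by transfinite
iteration. Undecidability rests on three different encodings of an infinite
grid, on which Turing machines are run. Reflexive relations require a further
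`chessboard' construction, and finite orders and descending chains require
modified formulas. We need none of these.
\begin{itemize}
\item For (a), we divide the intervals into boundedly many zones and record
which literals hold throughout each zone. These records are governed by a
propositional Horn formula (Theorem~\ref{t:tract}).
\item For (b), a counter with value $n$ at time $t$ is the interval
$\iv{t-n,t}$. A single clause scheme moves it to its next position
(Theorem~\ref{t:box}).
\item For (c), we write the executed instructions along the timeline and join
increments to decrements by intervals. Correctness is a counting argument that
never needs two points to be equal, so it works under any semantics
(Theorem~\ref{t:dia}).
\end{itemize}

Several ingredients come from earlier work.
\begin{itemize}
\item \emph{Zones.} These are taken from~\cite{BKM17}, with the endpoints of
the order added as parameters. Our use of them is a variant of the closure of
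Horn formulas with boxes under intersections of models; see~\cite{BMS16}.
\item \emph{Counter machines.} Hampson and Kurucz~\cite{HK15} used them to
avoid grid enumerations in two-dimensional modal logics. Matching increments
with decrements, with no zero test inside a matched pair, is a known technique
for logics on data words~\cite{DL09,KSZ10}. Treating finite and infinite models
together by recursive inseparability is classical~\cite{BGG97}.
\item \emph{Tricks.} Our shift trick is a relative of the nw-next trick
of~\cite{BKM17}. Our choice trick adapts the cover trick of~\cite{AKLWZ07} and
the binary implication trick of~\cite{BKM17}. Alternating colours as a
substitute for irreflexivity go back to~\cite{Spaan93,RZ01}.
\end{itemize}
The only results we use without proof are the P-completeness of propositional
Horn satisfiability and the two textbook facts stated in Section~\ref{s:cm}.

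\section{Semantics and notation}

We use the definitions of~\cite{BKM17}. Let $\T=(T,\le)$ be a linear order. It
is \emph{dense} if there is a point between any two distinct points. It is
\emph{discrete} if each point $x$ other than the greatest has an immediate
successor $x+1$, and each point other than the least has an immediate
predecessor. An \emph{interval} is a pair $\iv{x,y}$ with $x\le y$; it is
\emph{punctual} if $x=y$. The irreflexive relations $\iv{x,y}\R\iv{u,v}$ are
\[
\begin{array}{lll}
\rel A\colon\ y=u<v,\quad & \rel B\colon\ x=u,\ v<y,\quad &
\rel E\colon\ x<u,\ v=y,\\[2pt]
\rel D\colon\ x<u,\ v<y,\quad & \rel L\colon\ y<u, &
\rel O\colon\ x<u<y<v,
\end{array}
\]
together with $\rel{\bar A}\colon u<v=x$ and the converses $\rel{\bar B}$,
$\rel{\bar E}$, $\rel{\bar D}$, $\rel{\bar L}$, $\rel{\bar O}$ of the other
five. The reflexive version of a relation has $\le$ in place of $<$. A
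\emph{semantics} selects one of the two versions for each of the twelve
relations. The \emph{reflexive} and \emph{irreflexive} semantics are the two
uniform selections.

A \emph{model} over $\T$ assigns a set of intervals to each variable. The
literal $\dm R\lambda$ (respectively, $\bx R\lambda$) holds at an interval if
$\lambda$ holds at some (respectively, all) of its $\rel R$-successors. A
formula is \emph{$\CC$-satisfiable} if it holds at some interval in a model
over an order from $\CC$. From now on we omit the prefix $\bx U$ of clauses.
The left-hand side of a clause is called its \emph{body}.

\section{Tractability of \HShb}

\begin{theorem}\label{t:tract}
Let $\CC$ be a non-empty class of linear orders. Suppose that the semantics is
reflexive, or that it is irreflexive and all orders in $\CC$ are dense. Then
$\CC$-satisfiability of \HShb-formulas is \textup{P}-complete.
\end{theorem}

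\begin{proof}
Fix $\T\in\CC$ and an interval $\iv{a,b}$. \emph{Mark} the points $a$ and $b$,
and also the least and greatest points of $\T$ if they exist. The marked points
and the gaps they leave partition $T$ into at most nine convex
\emph{sections}. Write $\iv{x,y}\sim\iv{x',y'}$ if $x,x'$ share a section and
$y,y'$ share a section. In the irreflexive case, require also that both
intervals or neither be punctual. The $\sim$-classes are called \emph{zones}.
There are at most $2\cdot 9^2$ of them, and $Z_0=\{\iv{a,b}\}$ is one.

\begin{claim}\label{c:zones}
Let $\rel R$ be an interval relation or the converse of one. If $I\sim I'$ and
$I\R J$, then $I'\R J'$ for some $J'\sim J$.
\end{claim}

\begin{proof}
Let $I=\iv{x,y}$, $I'=\iv{x',y'}$ and $J=\iv{u,v}$.

In the irreflexive case, the finite map that fixes the marked points and sends
$x,y$ to $x',y'$ is well defined and strictly increasing. As $\T$ is dense and
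its extreme points are marked, we can extend it to a strictly increasing map
defined at $u$ and $v$ as well. Let $J'$ be the image of $J$.

In the reflexive case, the twelve relations are closed under converse, and each
of them just confines each of $u$ and $v$ to one of the ranges
\[
(-\infty,x],\qquad\{x\},\qquad[x,y],\qquad\{y\},\qquad[y,\infty).
\]
The range of $v$ is the same as that of $u$ or comes later in this list. Move
$u$ and $v$ to the nearest points $u'$ and $v'$ of the corresponding ranges for
$I'$. Then $u'\le v'$ and $I'\R\iv{u',v'}$. A point that actually moves either
lies between $x$ and $x'$ and goes to $x'$, or lies between $y$ and $y'$ and
goes to $y'$. Sections are convex, so it stays in its section.
\end{proof}

Write $Z\R Z'$ if some member of the zone $Z$ has an $\rel R$-successor in the
zone $Z'$. Given an \HShb-formula $\varphi$, take an atom $\lambda@Z$ for each
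zone $Z$ and each literal $\lambda$ occurring in $\varphi$, subliterals
included. Let $H$ be the conjunction of all instances of
\begin{align}
&\top@Z,\qquad\neg(\bot@Z),\qquad
(\bx R\lambda)@Z\ \leftrightarrow\bigwedge_{Z\R Z'}\lambda@Z',\label{h1}\\
&\lambda_1@Z\land\dots\land\lambda_k@Z\to\lambda@Z,
\quad\text{for clauses $\lambda_1\land\dots\land\lambda_k\to\lambda$ of
$\varphi$},\label{h2}\\
&\lambda@Z_0,\quad\text{for initial conditions $\lambda$ of
$\varphi$}.\label{h3}
\end{align}
This is a conjunction of $O(|\varphi|)$ propositional Horn clauses. We show
that $H$ is satisfiable iff $\varphi$ holds at $\iv{a,b}$ in some model over
$\T$.

Given such a model, make $\lambda@Z$ true iff $\lambda$ holds at \emph{every}
interval in $Z$. Then \eqref{h2} and \eqref{h3} hold. By Claim~\ref{c:zones}
for the converse of $\rel R$, the $\rel R$-successors of members of $Z$ are
exactly the members of the zones $Z'$ with $Z\R Z'$. This gives \eqref{h1}.

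Given an assignment satisfying $H$, make $p$ true on those zones $Z$ for which
$p@Z$ is true, and false elsewhere. By Claim~\ref{c:zones}, the
$\rel R$-successors of any one $I\in Z$ meet exactly the zones $Z'$ with
$Z\R Z'$. So \eqref{h1} and induction on $\lambda$ show that $\lambda$ holds at
$I\in Z$ iff $\lambda@Z$ is true. By \eqref{h2} and \eqref{h3}, $\varphi$ holds
at $\iv{a,b}$.

The formula $H$ depends only on $\varphi$ and on the finite structure formed by
the zones, their relations and $Z_0$. As $\T$ and $\iv{a,b}$ vary, only
finitely many such structures arise up to isomorphism, and their list does not
depend on $\varphi$. So $\CC$-satisfiability reduces to a fixed number of
propositional Horn satisfiability tests. That problem is
P-complete~\cite{DEGV01}. It also gives the lower bound, being the special case
in which all literals are free of modal operators.
\end{proof}

\section{Lower bounds}

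\subsection{Counter machines}\label{s:cm}

A \emph{machine} $\A$ has two counters, numbered $1$ and $2$, and finitely many
states, including an initial state $q_0$. Some states are \emph{final}, and
each of these is either \emph{accepting} or \emph{rejecting}. No instruction
leaves a final state. Every other state $q$ has either one instruction
$(q,\mathsf{inc}_i,q')$, or two instructions $(q,\mathsf{dec}_i,q')$ and
$(q,\mathsf{zero}_i,q'')$ for the same $i$. The last component of an
instruction is its \emph{target}. An increment is always enabled, a decrement
is enabled if counter $i$ is positive, and a zero test is enabled if counter
$i$ is zero. So there is a unique \emph{run} from $q_0$ with both counters
zero. The machine \emph{accepts} or \emph{rejects} if the run reaches a final
state of that kind.

Let $f_e$ be the $e$th partial recursive function. No decidable set contains
$\{e\mid f_e(e)=0\}$ and is disjoint from
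$\{e\mid f_e(e)=1\}$~\cite{Rogers67}. From $e$ one can compute a machine that
accepts if $f_e(e)=0$ and rejects if $f_e(e)=1$~\cite{Minsky67}. Hence no
decidable set contains all accepting machines and no rejecting one. To prove
undecidability over every unbounded class, it is therefore enough to compute
from $\A$ a formula with the following properties:
\begin{itemize}
\item[(rej)] if $\A$ rejects, the formula has no model;
\item[(acc)] if $\A$ accepts, the formula has a model over every order with
sufficiently many points.
\end{itemize}
We need not consider machines that run forever. In the next subsection, both
properties refer to discrete orders only.

\subsection{Undecidability with boxes}

\begin{theorem}[\HShb, discrete orders, irreflexive semantics]\label{t:box}
For every unbounded class $\CC$ of discrete orders, $\CC$-satisfiability of
\HShb-formulas under the irreflexive semantics is undecidable.
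\end{theorem}

\begin{proof}
We allow bodies built with $\land$, boxes, and the diamonds for $\rel B$,
$\rel{\bar B}$, $\rel E$, $\rel{\bar E}$. Such clauses reduce to \HShb{} by
renaming. First, while a modal operator in a body is applied to some $\chi$
that is not a variable, replace $\chi$ by a fresh variable $p$ and add
$\chi\to p$. Then replace each $\dm Rp$ by a fresh $p'$ and add
$p\to\bx{\bar R}p'$, where $\rel{\bar R}$ is the converse of $\rel R$. Bodies
are monotone, so a model of the new clauses satisfies the old ones. Conversely,
a model of the old clauses satisfies the new ones once each fresh variable is
interpreted as the formula it replaced.

The following \emph{shift trick} advances one endpoint of an interval by one
step. Put
\[
\up(\psi)=\dm B\psi\land\bx B\bx B\dm{\bar B}\psi,\qquad
\rt(\psi)=\dm{\bar E}\psi\land\bx{\bar E}\bx{\bar E}\dm E\psi.
\]
Call $\psi$ \emph{sparse} in a model if distinct intervals satisfying $\psi$
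have distinct left endpoints and distinct right endpoints.

\begin{claim}\label{c:shift}
\textup{(i)} If $\psi$ holds at $\iv{x,y}$, then $\up(\psi)$ holds at
$\iv{x,y+1}$ and $\rt(\psi)$ holds at $\iv{x+1,y}$, whenever these intervals
exist.
\textup{(ii)} If $\psi$ is sparse, then $\up(\psi)$ and $\rt(\psi)$ hold only
at the intervals given by \textup{(i)}, and so are sparse too.
\end{claim}

\begin{proof}
Two $\rel B$-steps from $\iv{x,y+1}$ lead to some $\iv{x,z}$ with $z<y$, where
$\dm{\bar B}\psi$ holds. This gives (i) for $\up$. For (ii), let $\up(\psi)$
hold at $\iv{x,w}$. Then $\psi$ holds at some $\iv{x,y}$ with $y<w$. If
$w\ne y+1$, then $\iv{x,y}$ can be reached in two $\rel B$-steps. So it
satisfies $\dm{\bar B}\psi$ as well as $\psi$, contrary to sparseness. The
argument for $\rt$ is the same with left endpoints.
\end{proof}

Given $\A$, take a variable $\tau$ for each instruction and variables
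$q^1,q^2$ for each state $q$. The intended meaning of $q^j$ at $\iv{t-n,t}$ is
that at time $t$ the state is $q$ and counter $j$ has value $n$. Let
$\delta_j(\tau)\in\{-1,0,1\}$ be the change that $\tau$ makes to counter $j$.
Let $g_\tau$ be $\top$ for an increment, $\dm E\top$ for a decrement, and
$\bx E\bot$ for a zero test. Note that $\bx E\bot$ holds exactly at punctual
intervals, and $\dm E\top$ exactly at the others.

The formula $\Phi_\A$ has the initial conditions $q_0^1$, $q_0^2$, $\bx E\bot$
and the clauses below. In the first two, $\tau$ is any instruction, leading
from $q$ to $r$ and acting on counter $i$.
\begin{align}
&q^i\land g_\tau\to\bx A\tau,\label{b1}\\
&\rt^{\,1-\delta_j(\tau)}\bigl(\up(q^j\land\bx A\tau)\bigr)\to r^j,
&&\text{for $j=1,2$},\label{b2}\\
&q^1\land\bx A\bot\to\bot,&&\text{for all states $q$},\label{b3}\\
&q^1\to\bot,&&\text{for rejecting $q$}.\label{b4}
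\end{align}
The exponent in \eqref{b2} means that $\rt$ is applied $0$, $1$ or $2$ times.
Let $q_t$ and $n_j(t)\le t$ be the state and the counter values of the run at
time $t$. Whenever $0,\dots,t$ name consecutive points, put
$I_j(t)=\iv{t-n_j(t),t}$. Then $I_j(t+1)$ is obtained from $I_j(t)$ by
advancing the right endpoint once and then the left endpoint
$1-\delta_j(\tau)$ times, where $\tau$ is the instruction executed at time $t$.

\emph{Proof of} (rej). Suppose $\Phi_\A$ holds at some interval. That interval
is punctual; call it $\iv{0,0}$. We show by induction along the run that
consecutive points $0,\dots,t$ exist and that $q_t^j$ holds at $I_j(t)$ for
$j=1,2$. This is clear for $t=0$. Assume it for $t$, and let $\tau$, acting on
counter $i$, be executed at time $t$. By \eqref{b3}, the point $t+1$ exists.
As $\tau$ is enabled, $g_\tau$ holds at $I_i(t)$, and so does $\bx A\tau$ by
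\eqref{b1}. The truth of $\bx A\tau$ depends only on the right endpoint, so it
holds at both $I_1(t)$ and $I_2(t)$. Now Claim~\ref{c:shift}(i) and \eqref{b2}
give $q_{t+1}^j$ at $I_j(t+1)$. If $\A$ rejects, we thus reach a contradiction
with \eqref{b4}.

\emph{Proof of} (acc). Suppose $\A$ accepts at time $N$. A discrete order with
at least $N+2$ points has consecutive points $0,\dots,N+1$, since a finite
block that is not the whole order can be extended at one end. Make $q^j$ true
exactly at the $I_j(t)$ with $t\le N$ and $q_t=q$. Make $\tau$ true exactly at
the $\iv{t,y}$ such that $\tau$ is executed at time $t$. The initial conditions
hold at $\iv{0,0}$, and \eqref{b3} and \eqref{b4} hold. So does \eqref{b1},
because an enabled instruction is the one executed.

For \eqref{b2}, observe that $q^j\land\bx A\tau$ holds exactly at the $I_j(t)$
such that $\tau$ is executed at time $t$. These have distinct right endpoints.
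Suppose two of them, for times $s<t$, had the same left endpoint. Then counter
$j$ grows by $t-s$ in $t-s$ steps, so all these steps are increments. They lead
from $q$ back to $q$, and so $\A$ repeats them forever, which is impossible.
Thus $q^j\land\bx A\tau$ is sparse. By Claim~\ref{c:shift}(ii), the body of
\eqref{b2} holds only at the corresponding intervals $I_j(t+1)$, and $r^j$ is
true there.
\end{proof}

\subsection{Undecidability with diamonds}

\begin{theorem}[\HShd{} and \HSc, any semantics]\label{t:dia}
For every unbounded class $\CC$ of linear orders and every semantics,
$\CC$-satisfiability is undecidable for \HShd-formulas and for \HSc-formulas.
\end{theorem}

\begin{proof}
We first construct a formula that is in \HScd{} apart from one disjunctive
clause scheme, and verify (rej) and (acc) for it. We then remove the
disjunction.

Add to the instructions of $\A$ a dummy instruction $\#$ with target $q_0$,
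and regard it as a zero test of both counters. A \emph{path} is a sequence
$\tau_0=\#,\tau_1,\tau_2,\dots$ in which each $\tau_{n+1}$ leaves the target of
$\tau_n$, whether or not it is enabled. We may assume the following.
\begin{itemize}
\item $\A$ empties both counters before accepting.
\item Increments and decrements have \emph{colours} in $\{0,1\}$. Along every
path, the $k$th increment and the $k$th decrement of counter $i$ have colour
$k\bmod 2$.
\end{itemize}
For the second assumption, keep in the state four bits recording the parities
of the numbers of increments and decrements of each counter made so far.

In bodies we write $\dm R^{=}\lambda$ for $\lambda\lor\dm R\lambda$. A clause
using this notation stands for all the clauses obtained by keeping or erasing
each such diamond. Put
\[
\mathsf{sub}(\lambda)=\dm B^{=}\dm E^{=}\lambda,\qquad
\mathsf{starts}(\lambda)=\mathsf{sub}(\dm{\bar B}^{=}\lambda),\qquad
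\mathsf{ends}(\lambda)=\mathsf{sub}(\dm{\bar E}^{=}\lambda).
\]
Under every semantics, these hold at $\iv{x,y}$ iff some interval satisfying
$\lambda$ is contained in $[x,y]$, starts in $[x,y]$, or ends in $[x,y]$,
respectively. Here, and whenever we say below that a point lies in an interval,
the endpoints are included.

Take a variable $\tau$ for each instruction, including $\#$, and variables
$\ell_i^c$ for $i=1,2$ and $c=0,1$. An interval satisfying $\ell_i^c$ is a
\emph{link} of colour $c$ for counter $i$. If the target of $\tau$ is not
final, let $\alpha_0$ and $\alpha_1$ be the instructions leaving it, with
$\alpha_0=\alpha_1$ if there is only one. The formula $\Psi_\A$ has the initial
condition $\#$ and the following clauses, for all $\tau$, $i$ and $c$:
\begin{align}
&\tau\to\dm A\alpha_0\lor\dm A\alpha_1,
&&\text{if the target of $\tau$ is not final},\label{d1}\\
&\tau\to\bot,&&\text{if the target of $\tau$ is rejecting},\label{d2}\\
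&\tau\to\dm O\ell_i^c,
&&\text{if $\tau$ increments counter $i$ and has colour $c$},\label{d3}\\
&\tau\land\mathsf{starts}(\ell_i^c)\to\bot,&&\text{otherwise},\label{d4}\\
&\tau\to\dm{\bar O}\ell_i^c,
&&\text{if $\tau$ decrements counter $i$ and has colour $c$},\label{d5}\\
&\tau\land\mathsf{ends}(\ell_i^c)\to\bot,&&\text{otherwise},\label{d6}\\
&\ell_i^c\land\mathsf{sub}(\ell_i^{1-c})\to\bot,\label{d7}\\
&\ell_i^c\land\mathsf{sub}(\tau)\to\bot,
&&\text{if $\tau$ is a zero test of counter $i$}.\label{d8}
\end{align}

\begin{claim}\label{c:count}
In a model of these clauses, let $\tau_0,\dots,\tau_n$ be a path and let
$\tau_m$ hold at $C_m=\iv{u_m,u_{m+1}}$ for all $m\le n$. Suppose the path has
$a$ increments and $d$ decrements of counter $i$. Then $d\le a$, and $d=a$ if
$\tau_n$ is a zero test of counter $i$.
\end{claim}

\begin{proof}
We call the $C_m$ \emph{cells}; they cover $[u_0,u_{n+1}]$. All links,
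increments and decrements below are for counter $i$.

By \eqref{d5}, for $k=1,\dots,d$ there is a link $\iv{x_k,y_k}$ of colour
$k\bmod 2$ with $y_k$ in the cell of the $k$th decrement. Thus
$u_1\le y_1\le\dots\le y_d\le u_{n+1}$. By \eqref{d7}, none of these links
contains the previous one, so $x_1<\dots<x_d$. By \eqref{d8}, none contains
$C_0$, so $u_0<x_k$. Hence each $x_k$ lies in some cell $C_{m_k}$. By
\eqref{d4}, $\tau_{m_k}$ is an increment of colour $k\bmod 2$. Therefore
$m_k\ne m_{k+1}$, and $x_k<x_{k+1}$ rules out $m_{k+1}<m_k$. So
$m_1<\dots<m_d$, and $d\le a$.

If $\tau_n$ is a zero test, we argue in the other direction. By \eqref{d3},
for $k=1,\dots,a$ there is a link $\iv{x_k,y_k}$ of colour $k\bmod 2$ with
$x_k$ in the cell of the $k$th increment. Thus
$u_0\le x_1\le\dots\le x_a\le u_n$. By \eqref{d7}, $y_1<\dots<y_a$. By
\eqref{d8}, no link contains $C_n$, so $y_k<u_{n+1}$. By \eqref{d6}, each $y_k$
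lies in the cell of a decrement of colour $k\bmod 2$. As before, the indices of
these cells strictly increase, and so $a\le d$.
\end{proof}

\emph{Proof of} (rej). In a model of $\Psi_\A$, start at an interval satisfying
$\#$ and apply \eqref{d1} as long as possible. This yields a path with cells as
in Claim~\ref{c:count}, which is infinite or reaches a final state. Apply the
claim to each prefix of the path. It shows that no decrement is made at a zero
counter and that every zero test is correct. So the path is the run of $\A$,
and by \eqref{d2} this run does not reject.

\emph{Proof of} (acc). Let $\tau_0=\#,\tau_1,\dots,\tau_N$ be the accepting
run. In any order with at least $3N+4$ points, choose points named
$0<1<\dots<3N+3$, not necessarily consecutive. Make $\tau$ true exactly at the
cells $\iv{3n,3n+3}$ with $\tau_n=\tau$. The counters never become negative and
end at zero. So each counter $i$ has equally many increments and decrements,
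and its $k$th increment $\tau_m$ precedes its $k$th decrement $\tau_n$. For
each such pair, make $\iv{3m+1,3n+1}$ a link of colour $k\bmod 2$ for counter
$i$. There are no other links.

Clauses \eqref{d1}, \eqref{d3} and \eqref{d5} have witnesses under the
irreflexive relations, and hence under the reflexive ones. Clause \eqref{d2}
holds because the run accepts. Clauses \eqref{d4} and \eqref{d6} hold because
the point $3m+1$ lies in the $m$th cell only. Both endpoints of the $k$th link
for a counter strictly increase with $k$, which gives \eqref{d7}. Finally, a
counter is positive between its $k$th increment and its $k$th decrement, which
gives \eqref{d8}.

\medskip
It remains to eliminate \eqref{d1}. The \emph{choice trick} creates two
intervals with the same left endpoint and lets the longer one decide. For each
instance of \eqref{d1} take fresh variables $s_b,\mu_b,\gamma_b$ ($b=0,1$). To
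obtain an \HShd-formula, replace the instance by
\begin{equation}\label{e1}
\tau\to\dm As_b,\qquad s_b\land\dm B^{=}s_{1-b}\to\alpha_b\qquad(b=0,1).
\end{equation}
To obtain an \HSc-formula, replace it instead by
\begin{equation}\label{e2}
\begin{gathered}
\tau\to\dm As_b,\qquad s_b\to\mu_b,\qquad s_b\to\bx B\mu_b,\qquad
s_{1-b}\to\bx{\bar B}\mu_b,\\
\bx A\mu_b\to\bx A\gamma_b,\qquad\dm A\gamma_b\to\dm A\alpha_b\qquad(b=0,1).
\end{gathered}
\end{equation}

\emph{Each replacement implies \eqref{d1}, so \textup{(rej)} is preserved.}
Let $\tau$ hold at $\iv{u,v}$. This interval has $\rel A$-successors
$\iv{v,w_0}$ and $\iv{v,w_1}$ satisfying $s_0$ and $s_1$, respectively. Choose
$b$ with $w_b\ge w_{1-b}$. Under \eqref{e1}, $\alpha_b$ holds at $\iv{v,w_b}$.
Under \eqref{e2}, $\mu_b$ holds at $\iv{v,w}$ whenever $w\le w_b$ or
$w>w_{1-b}$, and so for all $w\ge v$. Thus $\iv{u,v}$ satisfies $\bx A\mu_b$,
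and hence $\bx A\gamma_b$. Having an $\rel A$-successor, it satisfies
$\dm A\gamma_b$, and hence $\dm A\alpha_b$.

\emph{The model built for \textup{(acc)} extends to both replacements.}
For each $n$ with $\tau_n=\tau$, put $v=3n+3$ and choose $b$ with
$\tau_{n+1}=\alpha_b$. Make
\begin{itemize}
\item $s_b$ true at $\iv{v,v+3}$ and $s_{1-b}$ true at $\iv{v,v+1}$;
\item $\mu_b$ and $\gamma_b$ true at all intervals starting at $v$;
\item $\mu_{1-b}$ true at all intervals starting at $v$ except $\iv{v,v+2}$.
\end{itemize}
The fresh variables are false elsewhere. The body of the second clause of
\eqref{e1} holds only at the intervals $\iv{v,v+3}$, and only for the chosen
$b$, so \eqref{e1} holds. The first line of \eqref{e2} holds by construction.
For the second line, an interval with no $\rel A$-successor satisfies both
clauses trivially. At any other interval, either body can hold only if the
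interval ends at one of the points $v$ and $b$ is the index chosen for $v$.
Then $\bx A\gamma_b$ and $\dm A\alpha_b$ hold there too.
\end{proof}

Theorems~\ref{t:tract}, \ref{t:box} and~\ref{t:dia} are parts (a), (b) and (c)
of the Main Theorem.

\section{Conclusions and open problems}

The lower bounds of the classification come from two elementary mechanisms.
Over discrete orders with irreflexive relations, boxes can move an interval by
exactly one step, so its length can serve as a counter. With diamonds, exact
positions are unnecessary: non-nested links of alternating colours suffice to
compare the numbers of increments and decrements. When neither mechanism is
available, as in Theorem~\ref{t:tract}, a bounded number of zones carries all
the relevant information.

We have not treated the two smallest fragments separately. For \HScb, see the
\textsc{PSpace} lower bound over discrete orders in~\cite{BKM17} and the
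P-completeness result over dense orders in~\cite{Walega18}. As for \HScd, our
formula $\Psi_\A$ belongs to it except for the disjunction in \eqref{d1}. This
suggests an approach to the remaining half of Question~1 of~\cite{BKM17}.

\begin{question}
Can the choice in \eqref{d1} be simulated by binary clauses without boxes? If
so, \HScd{} is undecidable as well.
\end{question}

\end{document}
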